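\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Ii}{\mathrm{i}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{Zeros of Abelian integrals for a fixed perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the infinitesimal Hilbert sixteenth problem when the perturbation is given in advance and
only the Hamiltonian may vary. We find a dichotomy. If the divergence of the perturbation keeps one
sign, then so do all its integrals over ovals. Otherwise, for every large $n$ there is a polynomial
Hamiltonian of degree at most $n$ for which the integral changes sign at least $cn^4$ times on a
single period annulus. The constant $c$ is absolute, and the perturbation can be any $C^1$ vector
field. In particular, one quadratic monomial can create $cn^4$ nested limit cycles from a Hamiltonian
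system of degree $n$.
\end{abstract}

\section{Introduction}

The oldest way to make limit cycles is to disturb a Hamiltonian system. Let $H(x,y)$ be a real
polynomial with a family of ovals $\partial D_t\subseteq\{H=t\}$, and let $\omega$ be a 1-form with
$\D\omega=\varphi\,\D x\wedge\D y$. The ovals which survive the perturbation
$\D H+\varepsilon\omega=0$ are located by the zeros of
\begin{equation}\label{abel}
I(t)=\oint_{\partial D_t}\omega=\iint_{D_t}\varphi\,\D x\,\D y\,.
\end{equation}
For instance $H=(x^2+y^2)/2$ and $\varphi=1-x^2$ give $I(t)=\pi t(2-t)$, and the zero $t=2$ is the
van der Pol cycle. The simplest form for which anything can happen is
\begin{equation}\label{quad}
\omega=\tfrac12x^2\,\D y\,,\qquad I(t)=\iint_{D_t}x\,\D x\,\D y\,.
\end{equation}
Here the zeros record when the centroid of $D_t$ lies on the $y$-axis. For a generic cubic $H$ there
are at most two \cite{Ga}.

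The infinitesimal Hilbert sixteenth problem, which goes back to Ilyashenko \cite{Il} and Arnold
\cite{Ar}, asks for the largest number $Z(n,m)$ of isolated zeros of \eqref{abel}, summed over all
families of ovals, when $\deg H\le n$ and $\omega$ is polynomial of degree $\le m$. Varchenko
\cite{Va} and Khovanskii \cite{Kh} showed that it is finite. Binyamini, Novikov and Yakovenko
\cite{BNY} gave a doubly exponential upper bound, and a recent preprint \cite{Poly} gives a
polynomial one.

Lower bounds have been closely tied to those for the Hilbert number, i.e.\ the largest number of limit
cycles of a planar field of degree $n$. Ilyashenko \cite{Il} obtained the order $n^2$, and Christopher
and Lloyd \cite{CL} raised the bound for the Hilbert number to $n^2\log n$. Lately things have moved
quickly. Qin and Sun \cite{QS} reach $n^2(\log n)^2$ by perturbing a Hamiltonian with a grid of
centres. Liu, Qin and Sun \cite{LQS} reach the exponent $2.221$, and Lundberg \cite{Lu} constructs
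fields of degree at most $12r$ with $r^4$ nested hyperbolic limit cycles. The last of these is the
closest result to ours.

The two degrees in $Z(n,m)$ play different roles. For fixed $n$ the growth in $m$ is at most linear,
by a theorem of Petrov and Khovanskii made explicit in \cite{BD}. This paper is about the opposite
extreme, where the perturbation is fixed. None of the results above prescribes it, and the usual
source of zeros, namely the freedom to choose $\omega$ in a large vector space, is then gone.

We prove that nothing is lost in the exponent. For \textit{every} $C^1$ form $\omega$ whose $\varphi$
takes both signs, some $H$ of degree at most $26r$ makes \eqref{abel} change sign about $r^4/8$ times
on one family of ovals. Thus already $Z(n,2)\ge cn^4$. The hypothesis can't be weakened, since $I(t)$
has one sign when $\varphi$ does.

Three ideas go into this. The first is that the residue theorem turns a sum over the \textit{real}
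roots of an equation into a sum over its \textit{complex} roots, and the latter can oscillate much
faster than any real root does. In this way a rational function of degree about $N$ yields about
$N^2/8$ sign changes. The second is that such sums are limits of integrals over thin comb-shaped
discs. Two nearly equal combs, placed where $\varphi$ has opposite signs, almost cancel, and what
remains is controlled by the Hamiltonian alone. The third is that these combs have bounded degree in
one variable, which lets us take $N$ of order $n^2$.

Section 2 collects three simple lemmas. The construction occupies Section 3, and ends with our main
result, Theorem 3.2. In Section 4 we deduce the bounds for $Z(n,m)$ and for limit cycles.

\section{Elementary Observations}

\subsection{Definitions}

All polynomials in this paper have real coefficients.

\medskip\noindent\textbf{Definition 2.1(a)} \textit{A real function $h$} alternates $M$ times
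\textit{on an interval if there are points $t_0<t_1<\cdots<t_k$ in it, with $k\ge M$, such that
$h(t_{i-1})\,h(t_i)<0$ for all $i$. We call the $t_i$} test points.

\smallskip\noindent\textbf{(b)} \textit{A} disc family \textit{for a polynomial $V(x,y)$ consists of a
bounded open set $U\subset\bbR^2$ and a compact interval $\cI$ such that: $V>\max\cI$ on $\partial U$;
no critical point of $V$ in $U$ has its value in $\cI$; and $D_t:=U\cap\{V\le t\}$ is a closed disc
for each $t\in\cI$.}\medskip

The boundaries $\partial D_t$ of a disc family are nested nonsingular ovals, lying in one period
annulus of $V$. Our construction passes through several limits, and alternation is convenient because
it survives all of them.

\medskip\noindent\textbf{Lemma 2.1.} \textit{Suppose $h$ alternates $M$ times, with test points
$t_0<\cdots<t_k$.}

\smallskip\noindent\textbf{(a)} \textit{If $c_\lambda h_\lambda(t_i)\to h(t_i)$ for all $i$, where the
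$c_\lambda$ are nonzero real constants, then $h_\lambda$ eventually alternates $M$ times.}

\smallskip\noindent\textbf{(b)} \textit{If $h$ also alternates $M'$ times to the right of $t_k$, then
it alternates $M+M'$ times.}

\smallskip\noindent\textbf{(c)} \textit{If $h$ is differentiable, then $h'$ alternates $M-1$ times on
$[t_0,t_k]$.}\medskip

Part (a) is clear. For (b), join the two lists of test points, dropping $t_k$ if necessary. Part (c)
is the mean value theorem.

\subsection{Trading one degree for the other}

The substitution $Y=x^s+\lambda y$ is a standard way to find singularities of high order on curves of
low degree (see e.g.\ \cite{GN}). We need it in the following form.

\medskip\noindent\textbf{Lemma 2.2.} \textit{Let $V(x,y)$ have degree $\le a$ in $x$ and $\le b$ in
$y$. Let $s\ge1$ be an integer and $\varphi$ a continuous function on $\bbR^2$. Suppose $V$ has a disc
family on which $\iint_{D_t}\varphi(x,x^s)\,\D x\,\D y$ alternates $M$ times. Then there is a
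polynomial $H(X,Y)$ with
\begin{equation}\label{degree}
\deg H\le\lfloor a/s\rfloor+(b+1)s-1\,,
\end{equation}
having a disc family on which the integral of $\varphi(X,Y)\,\D X\,\D Y$ alternates $M$ times.}

\medskip\noindent\textit{Proof.} For $\lambda>0$, define $H_\lambda$ by replacing each monomial
$x^{ps+p'}y^j$ of $V$, where $0\le p'<s$, with
\[
Y^pX^{p'}\left(\frac{Y-X^s}{\lambda}\right)^{j}.
\]
Then $H_\lambda$ obeys \eqref{degree}. The map $\Psi_\lambda(x,y)=(x,x^s+\lambda y)$ is a
diffeomorphism of the plane with Jacobian $\lambda$, and it pulls the displayed term back to
$(x^s+\lambda y)^px^{p'}y^j$. Hence $V_\lambda:=H_\lambda\circ\Psi_\lambda$ tends to $V$ in
$C^1(\overline U)$ as $\lambda\to0$.

For small $\lambda$, every function on the segment from $V$ to $V_\lambda$ exceeds $\max\cI$ on
$\partial U$, and has no critical point in $U$ with value in $\cI$. So
$D^\lambda_t:=U\cap\{V_\lambda\le t\}$ is isotopic to $D_t$, and the sets $\Psi_\lambda(D_t^\lambda)$
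form a disc family for $H_\lambda$. Finally, by dominated convergence
\[
\frac1\lambda\iint_{\Psi_\lambda(D^\lambda_t)}\varphi\,\D X\,\D Y
=\iint_{D_t^\lambda}\varphi(x,x^s+\lambda y)\,\D x\,\D y\ \longrightarrow\
\iint_{D_t}\varphi(x,x^s)\,\D x\,\D y\,.
\]
Now use Lemma 2.1(a). \qed

\subsection{A trigonometric integral}

Every sign change in this paper comes from one of the functions
\begin{equation}\label{hnu}
h_\nu(\theta)=\int_\theta^{\pi/2}\sqrt{\cos^2\theta-\cos^2\vartheta}\ \cos^\nu\vartheta\,
\sin\nu\vartheta\ \D\vartheta\,.
\end{equation}

\noindent\textbf{Lemma 2.3.} \textit{Let $\nu\ge8$ be an integer. Then $(-1)^lh_\nu(l\pi/\nu)>0$ for
every integer $l$ with $\nu/4\le l<\nu/2$. In particular, $h_\nu$ alternates $(\nu-7)/4$ times on
$[\pi/4,\pi/2)$.}

\medskip\noindent\textit{Proof.} Put $\theta=l\pi/\nu$ and $p=\pi/\nu$. Define
\[
b(s)=\cos^2\theta-\cos^2(\theta+s)\,,\qquad a(s)=\sqrt{b(s)}\,\cos^\nu(\theta+s)
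\]
for $0\le s\le\pi/2-\theta$, and $a(s)=0$ for larger $s$. Then
$(-1)^lh_\nu(\theta)=\int_0^\infty a(s)\sin\nu s\,\D s$.

Because $\theta\ge\pi/4$, the function $b$ is concave and $\tan(\theta+s)\ge1$. As $b(0)=0$, this gives
$a'/a\le\frac1{2s}-\nu$ wherever $a>0$. So $a$ is nonincreasing for $s\ge p/4$, and
$a(p)\le\sqrt2\,e^{-\pi/2}a(p/2)$. The integral over $[p,\infty)$ is therefore an alternating series
with nonincreasing terms, and is at least $-2a(p)/\nu$. The integral over $[0,p]$ is strictly greater
than that over $[p/4,p/2]$, which is at least $a(p/2)/(\sqrt2\,\nu)$. Since
$2\sqrt2\,e^{-\pi/2}<0.59<1/\sqrt2$, the total is positive.

The number of these $l$ is $\lceil\nu/2\rceil-\lceil\nu/4\rceil\ge(\nu-3)/4$. \qed

\section{The main results}

Throughout this section we fix an integer $N\ge9$, and write
\begin{equation}\label{M}
M=\frac{(N-7)(N-8)}{8}\,.
\end{equation}
We will meet parameters $T,\delta,K,\eta,\rho$. They are chosen in that order, each after the earlier
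ones have been fixed.

\subsection{A one-dimensional model}

In this subsection we find a sum over the real roots of a polynomial of degree $O(N)$, whose
fractional integral alternates $M$ times. Sums over roots are the zero-dimensional Abelian integrals
of Gavrilov and Movasati \cite{GM}.

For large $T$ put $a_i=T^{2i-1}$ and $b_i=T^{2i}$, and define
\begin{equation}\label{AB}
A(u)=u\prod_{i=1}^N\Bigl(1-\frac u{a_i}\Bigr)\,,\quad B(u)=\prod_{i=1}^N\Bigl(1-\frac u{b_i}\Bigr)\,,
\quad f=\frac AB\,,\quad Q=\frac{u^{N-1}}{B}\,.
\end{equation}
We look at $f$ one scale at a time. Fix $1\le j\le N$ and write $\alpha_i=a_i/b_j$, $\beta_i=b_i/b_j$.
Then
\begin{equation}\label{fj}
f_j(\zeta):=T^{-3j}f(b_j\zeta)=\zeta\,\prod_{i\le j}\frac{\zeta-\alpha_i}{\zeta-\beta_i}\,
\prod_{i>j}\frac{1-\zeta/\alpha_i}{1-\zeta/\beta_i}\,,
\end{equation}
while $Q(b_j\zeta)$ is a nonzero real multiple of
\begin{equation}\label{Qj}
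Q_j(\zeta):=\zeta^{N-1}\prod_{i\le j}(\zeta-\beta_i)^{-1}\prod_{i>j}(1-\zeta/\beta_i)^{-1}\,.
\end{equation}
As $T\to\infty$ we have, locally uniformly on $\bbC\setminus\{0\}$,
\begin{equation}\label{limits}
(\zeta-1)f_j(\zeta)\to\zeta^2\,,\qquad(\zeta-1)Q_j(\zeta)\to\zeta^{N-j}\,,\qquad
T^{2-3j}f(a_j\xi)\to\xi(1-\xi)\,.
\end{equation}

\noindent\textbf{Proposition 3.1.} \textit{For all sufficiently large $T$, the function
\begin{equation}\label{J}
J(t)=\int_{\{u\in\bbR\,:\,0<f(u)<t\}}Q(u)\sqrt{t-f(u)}\ \D u
\end{equation}
alternates $M$ times on $(0,\infty)$.}

\medskip\noindent\textit{Proof.} The domain in \eqref{J} is bounded and stays away from the $b_i$.
Substituting $w=f(u)$ gives $J(t)=\int_0^t\sigma(w)\sqrt{t-w}\,\D w$, where $\sigma(w)$ is the sum of
$Q/|f'|$ over the real solutions of $f(u)=w$.

At any solution, real or not, $Q/f'=u^{N-1}/(A'-wB')$. Since $A-wB$ has degree $N+1$, the residue
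theorem says that the sum of $Q/f'$ over all complex solutions is 0, whenever $w$ is not a critical
value. Adding this to $\sigma(w)$, we get
\begin{equation}\label{boole}
\sigma(w)=\sum_{u\in\bbC,\ f(u)=w}\mu(u)\,\frac{Q(u)}{f'(u)}\,,\qquad
\mu(u)=\left\{\begin{array}{ll}1&\mbox{if }u\notin\bbR\\ 2&\mbox{if }u\in\bbR,\ f'(u)>0\\
0&\mbox{if }u\in\bbR,\ f'(u)<0\end{array}\right..
\end{equation}
This use of residues is as old as Boole \cite{Bo}. Its effect here is to remove the largest roots
from the sum.

Fix $1\le j\le N-8$ and put $\nu=N-j$. Let $\sigma_j$ be the sum \eqref{boole} formed with $f_j,Q_j$
in place of $f,Q$. Up to a nonzero factor independent of $\tau$, $J(T^{3j}\tau)$ equals
\[
J_j(\tau)=\int_0^\tau\sigma_j(w)\sqrt{\tau-w}\ \D w\,.
\]
We compute its limit as $T\to\infty$, for $0<\tau\le2$. Choose $0<\kappa\le\frac12$ with
$\kappa^2<\tau$, and divide the solutions of $f_j(\zeta)=w$, for $0\le w\le2$, into three groups.

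\smallskip\noindent\textit{Those with $|\zeta|>3$.} On the circle $|\zeta|=3$ we have
$|\zeta^2/(\zeta-1)|\ge9/4$, so $|f_j|>2$ there for large $T$. By Rouch\'e's theorem $A-wB$ has as
many zeros in $|u|<3b_j$ as $A$ has, namely $j+1$. So this group has $N-j$ members. For each $l>j$ we
have $0\le T^{2-3l}T^{3j}w\le2/T$, and so the last limit in \eqref{limits} provides a real solution
with $u/a_l$ close to 1, at which $f'<0$. These $N-j$ solutions exhaust the group. All have $\mu=0$,
so they contribute nothing.

\smallskip\noindent\textit{Those with $|\zeta|<\kappa$.} They contribute at most
$2\sqrt2\int_\Gamma|Q_j|\,|\D\zeta|$ in absolute value, where
$\Gamma=\{|\zeta|<\kappa\,:\,f_j(\zeta)\in[0,2]\}$. We claim $Q_j$ is bounded on $\Gamma$, uniformly
for large $T$. In this paragraph $c$ and $C$ are positive constants depending only on $N$. Let
$0\ne\zeta\in\Gamma$. If $|\zeta-\beta_i|\ge|\zeta|/2$ for all $i<j$, then
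$|Q_j(\zeta)|\le C|\zeta|^\nu$ by \eqref{Qj}. Otherwise that inequality fails for exactly one $i<j$,
and $\frac23\beta_i<|\zeta|<2\beta_i$. In \eqref{fj}, the factors with index $l<i$ or $l>j$ then have
modulus comparable to 1, and those with $i<l\le j$ have modulus comparable to $1/T$. Since
$T^{i-j}=\beta_i^{1/2}$, we find
\[
2\ge|f_j(\zeta)|\ge c\,\frac{|\zeta|^{5/2}}{|\zeta-\beta_i|}\,.
\]
So \eqref{Qj} gives $|Q_j(\zeta)|\le C|\zeta|^{\nu-3/2}$, proving the claim. Now $\Gamma$ lies on the
real algebraic curve $\mathrm{Im}\,(A\overline B)=0$, of degree at most $2N+1$. Projecting to the two
axes, we see that its length is at most $4(2N+1)\kappa$. Thus this group contributes at most $C\kappa$.

\smallskip\noindent\textit{Those with $\kappa\le|\zeta|\le3$.} By \eqref{limits} these are within
$o(1)$, uniformly in $w$, of the roots of $\zeta^2-w\zeta+w$. Writing $w=4\cos^2\vartheta$, those
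roots are $\zeta_\pm=\sqrt w\,e^{\pm\Ii\vartheta}$, and they satisfy $|\zeta_\pm-1|=1$. So for large
$T$ this group lies in the compact set where $\kappa\le|\zeta|\le\frac32$ and $|\zeta-1|\ge\frac12$.
The derivative $\zeta(\zeta-2)/(\zeta-1)^2$ of the limit of $f_j$ has no zero there, so $Q_j/f_j'$ is
uniformly bounded. By Hurwitz's theorem, the group is eventually empty if $w<\kappa^2$, while if
$w>\kappa^2$ it eventually consists of two nonreal points tending to $\zeta_\pm$. In the second case
its part of $\sigma_j(w)$ tends to
\[
\sum_\pm\frac{\zeta_\pm^\nu}{2\zeta_\pm-w}=\frac{\zeta_+^\nu-\zeta_-^\nu}{\zeta_+-\zeta_-}
=w^{(\nu-1)/2}\,\frac{\sin\nu\vartheta}{\sin\vartheta}\,.
\]

Apply dominated convergence to the third group, and then let $\kappa\to0$. The result is
\begin{equation}\label{Jlimit}
\lim_{T\to\infty}J_j(4\cos^2\theta)=2^{\nu+3}\,h_\nu(\theta)\qquad\mbox{for }
\pi/4\le\theta<\pi/2\,.
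\end{equation}
By Lemmas 2.3 and 2.1(a), for large $T$ the function $J$ alternates $(\nu-7)/4$ times, at test points
$T^{3j}\tau$ where $\tau$ runs over a fixed finite subset of $(0,2]$. For large $T$ the test points
for different $j$ lie in disjoint intervals. Since $\sum_{\nu=8}^{N-1}(\nu-7)/4=M$, Lemma 2.1(b)
finishes the proof. \qed\medskip

The real critical points of $f$ would split our ovals among many period annuli. We remove them by
turning each into a double pole.

\medskip\noindent\textbf{Corollary 3.1.} \textit{There are polynomials
$\Phi(u,w)=\Phi_0(u)+w\,\Phi_1(u)$ and $P(u)$ such that:}

\smallskip\noindent\textbf{(i)} \textit{$\deg\Phi_0=6N+1$, $\deg\Phi_1=6N$ and $\deg P=6N-1$;}

\smallskip\noindent\textbf{(ii)} \textit{$\Phi_u\ne0$ at every real zero of $\Phi$;}

\smallskip\noindent\textbf{(iii)} \textit{the following function alternates $M$ times on $(0,\infty)$:}
\begin{equation}\label{JPhi}
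J_\Phi(t)=\int_0^t\sqrt{t-w}\sum_{u\in\bbR,\ \Phi(u,w)=0}\frac{P(u)}{|\Phi_u(u,w)|}\ \D w\,.
\end{equation}

\noindent\textit{Proof.} Write $f'=R/B^2$, where $R=A'B-AB'$ has degree $2N$. By \eqref{limits}, for
large $T$ and each $j$, $R$ has a simple real zero with $u/a_j$ near $\frac12$ and another with
$u/b_j$ near 2. So all zeros of $R$ are real and simple. Fix $T$ for which both this and
Proposition 3.1 hold, and for $\delta>0$ put
\[
g=f+\delta\,(1/f')'\,,\qquad g'=f'+\delta\,(1/f')''\,.
\]
Near a zero $u_0$ of $R$ we have $(1/f')''=2/\bigl(f''(u_0)(u-u_0)^3\bigr)+O(1)$, and this has the
same sign as $f'$ on a punctured neighbourhood of $u_0$. On the rest of the real line $(1/f')''$ is
bounded and $|f'|$ is bounded below. So $g'$ has no real zero once $\delta$ is small.

The function $(1/f')'$ is bounded near each $b_i$ and near $\infty$. For given $t$, the sets
$\{0<g<t\}$ with $\delta\le1$ thus lie in one compact set missing the $b_i$. By dominated convergence,
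\eqref{J} with $g$ in place of $f$ tends to $J(t)$ as $\delta\to0$. Fix $\delta$ so small that this
function alternates $M$ times, and $g'$ has no real zero. Define
\[
\Phi=B^2R^2(w-g)=B^2R^2w-ABR^2-\delta B^3(2B'R-BR')\,,\qquad P=u^{N-1}BR^2\,.
\]
Then (i) is clear. At a zero of $R$ we have $\Phi=\delta B^4R'\ne0$. So the real zeros of $\Phi$ are
the lines $u=b_i$, on which $\Phi_u=-AB'R^2\ne0$, and the graph $w=g(u)$, on which
$\Phi_u=-B^2R^2g'\ne0$. This is (ii). Finally, $P/|\Phi_u|$ vanishes on the lines and equals $Q/|g'|$
on the graph. So $J_\Phi$ is \eqref{J} with $g$ in place of $f$, which gives (iii). \qed

\subsection{Combs}

Next we realise $J_\Phi$ by a double integral. Fix $0<t_-<t_+$ such that the test points of $J_\Phi$
lie in $(t_-,t_+)$. Write $\phi(u,y)=\Phi(u,y^2)$, and for $K\ge1$ put
\begin{equation}\label{FG}
F(u,y)=y^2\bigl(1+K\phi(u,y)^2\bigr)\,,\qquad G(u,y)=y^2P(u)\,.
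\end{equation}
For large $K$ the set $\{F\le t\}$ is a comb. Its spine is the line $y=0$, and its teeth follow the
curve $\phi=0$ out to $|y|=\sqrt t$. We will work in the closed set
\[
\Omega=\{(u,y)\,:\,F(u,y)\le2t_+\}\,,
\]
which lies in the strip $\Sigma=\{y^2\le2t_+\}$. By Corollary 3.1(i), $|\phi|$ is comparable to
$|u|^{6N+1}$ on $\Sigma$ when $|u|$ is large. Therefore
\begin{equation}\label{horn}
|y|=O\bigl(|u|^{-6N-1}\bigr)\quad\mbox{on }\Omega\,,\mbox{ as }|u|\to\infty\,,
\end{equation}
and $\Omega$ has finite area.

\medskip\noindent\textbf{Proposition 3.2(a)} \textit{For $0<t<t_+$,}
\begin{equation}\label{comb}
\lim_{K\to\infty}\sqrt K\iint_{F<t}G\ \D u\,\D y=2J_\Phi(t)\,.
\end{equation}

\noindent\textbf{(b)} \textit{There is a smooth compactly supported function $\gamma(u,y)$ such that,
for all large $K$, the vector field $W=y\,\partial_y+y\gamma\,\partial_u$ satisfies $WF\ge F$ on
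$\Omega$.}

\medskip\noindent\textit{Proof.} Start with (a). For $0<|y|<\sqrt t$, the slice of $\{F<t\}$ at
height $y$ is $\{u:|\phi(u,y)|<\tau\}$, where $\tau=\sqrt{t-y^2}/(\sqrt K|y|)$. Since the real zeros of
$\phi(\cdot,y)$ are simple, the integral of $P$ over this slice is
\[
2\tau\sum_{\phi(u,y)=0}\frac{P}{|\phi_u|}+o(\tau)\qquad\mbox{as }\tau\to0\,.
\]
Moreover $\int_{|\phi|<\tau}|P|\,\D u\le C\tau$ for \textit{all} $\tau>0$ and $y^2\le t$, with $C$
independent of both. Indeed, if $\tau$ is below some $\tau_0$, then by compactness and Corollary
3.1(ii) the slice lies in a fixed bounded set on which $|\phi_u|$ is bounded below. It then consists
of at most $6N+1$ intervals of length $O(\tau)$. If $\tau\ge\tau_0$, then $|u|=O(\tau^{1/(6N+1)})$ on
the slice, and we use $\deg P<6N$.

Dominated convergence in $y$ now shows that the limit in \eqref{comb} equals
\[
\int_{-\sqrt t}^{\sqrt t}2|y|\sqrt{t-y^2}\sum_{\phi(u,y)=0}\frac P{|\phi_u|}\ \D y=2J_\Phi(t)\,.
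\]

Now turn to (b). The zeros of $\phi$ in $\Sigma$ form a compact set on which $\phi_u\ne0$. Choose a
smooth function $0\le\chi\le1$, equal to 1 near that set and compactly supported in $\{\phi_u\ne0\}$.
Put $\gamma=-\chi\,\phi_y/\phi_u$, so that $W\phi=(1-\chi)\,y\,\phi_y$.

On the part of $\Sigma$ where $\chi\ne1$ we have $|\phi|\ge c$ and $|\phi_y|\le C|\phi|$, with
$c,C>0$ independent of $K$. If such a point lies in $\Omega$, then $|y|\le\sqrt{2t_+/K}/c$. Hence
$|W\phi|\le|\phi|/2$ throughout $\Omega$ when $K$ is large, and then
\[
WF=2F+2Ky^2\phi\,W\phi\ge2F-Ky^2\phi^2\ge F\,.
\]
This proves (b). \qed\medskip

From now on we fix $K$ so large that (b) holds, and that $\iint_{F<t}G$ alternates $M$ times on
$(t_-,t_+)$.

\subsection{Prescribing the weight}

So far we have chosen the weight $G$ ourselves. In this subsection we move it into the Hamiltonian.
We place one copy of the comb near $x=1$ and another near $x=-1$, along a common spine, and deform
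them by $G$ in opposite directions.

\medskip\noindent\textbf{Theorem 3.1.} \textit{Let $\psi$ be any continuous function on $\bbR$ with
$\psi(1)>0>\psi(-1)$. Then there is a polynomial $V(x,y)$, of degree at most $24N+16$ in $x$ and at
most $6$ in $y$, with a disc family on which $\iint_{D_t}\psi(x)\,\D x\,\D y$ alternates $M-1$ times.}

\medskip\noindent\textit{Proof.} Assume first that $\psi(\pm1)=\pm1$. For small $0<\eta,\rho\le1$, put
$u=(x^2-1)/\rho$ and define
\begin{equation}\label{E}
E(x,y)=F(u,y)+\eta\,x\,G(u,y)+k(x)\,,\qquad k(x)=\frac{t_-}2(x^2-1)^2=\frac{t_-}2\rho^2u^2\,.
\end{equation}
Let $U$ be the bounded open set of all $(x,y)$ with $F(u,y)<2t_+$ and $k(x)<2t_+$, and write
$D_t=U\cap\{E\le t\}$. In this proof $C$ denotes constants independent of $\eta$ and $\rho$.

We have $|x|\le1+|u|$. By Corollary 3.1(i), both $(1+|u|)|P|$ and $(1+|u|)|P'|$ are at most
$C(1+\phi^2)$ on $\Sigma$. Since $WG=2G+y^3\gamma P'$, it follows that
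\begin{equation}\label{Gsmall}
(1+|x|)\bigl(|G|+|WG|\bigr)\le CF\qquad\mbox{whenever }(u,y)\in\Omega\,.
\end{equation}
So for small $\eta$ we have
\begin{equation}\label{Ebound}
\tfrac34F+k\le E\le\tfrac54F+k\qquad\mbox{whenever }(u,y)\in\Omega\,.
\end{equation}
In particular $E\ge\frac32t_+$ on $\partial U$, and $D_t$ is compact for $t\le t_+$.

\smallskip\noindent\textit{There are no critical points in $U$ with $t_-\le E\le t_+$.} On the support
of $\gamma$, $u$ is bounded, so $x^2\ge\frac12$ there when $\rho$ is small. Hence
\[
\widehat W=y\,\partial_y+\frac{\rho\,y\,\gamma(u,y)}{2x}\,\partial_x
\]
is a smooth vector field, which acts as $W$ on functions of $(u,y)$. By Proposition 3.2(b) and
\eqref{Gsmall}, for small $\eta$ we have on $U$
\begin{equation}\label{WE}
\widehat WE\ge F-C\eta F+\widehat Wk\ge\tfrac12F+t_-\rho^2\,u\,y\,\gamma\,.
\end{equation}
Consider a point of $U$ with $E\ge t_-$. If $\gamma\ne0$ there, then $k\le C\rho^2$, so
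\eqref{Ebound} gives $F\ge t_-/2$ for small $\rho$. The last term of \eqref{WE} is $O(\rho^2)$, and so
$\widehat WE>0$. If $\gamma=0$ and $y\ne0$, then $\widehat WE\ge F/2>0$. If $y=0$, then
$\widehat WE=0$ and $E=k(x)$. In that case $k(x)\ge t_-$ forces $|x|>1$, so $E_x=k'(x)\ne0$. Thus the
point is not critical, and in all cases $\widehat WE\ge0$.

\smallskip\noindent\textit{For $t_-<t<t_+$, $D_t$ is a disc.} It is a compact surface with boundary.
Since $\widehat WE\ge0$ on $U\cap\{E\ge t_-\}$, the forward flow of $-\widehat W$ maps $D_t$ into
itself. Along this flow $\dot y=-y$ and $|\dot x|\le C|y|$. So the flow converges uniformly, and gives
a deformation retraction of $D_t$ onto $D_t\cap\{y=0\}$. That set is $\{(x^2-1)^2\le2t/t_-\}$, which is
an interval because $2t/t_->1$. Hence $D_t$ is contractible, and is a disc.

\smallskip\noindent\textit{The integral alternates.} Write $z_+=\max\{z,0\}$, and for $t_-<t<t_+$
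consider
\[
\Lambda(t)=\iint_U(t-E)_+\,\psi(x)\ \D x\,\D y\,,\qquad
\Lambda'(t)=\iint_{D_t}\psi(x)\ \D x\,\D y\,.
\]
Hold $\eta$ fixed and let $\rho\to0$. Where $|x|\le\frac12$ we have $|u|\ge3/(4\rho)$, so by
\eqref{horn} that part of $\Lambda(t)$ is $O(\rho^{6N+1})$. On the two remaining parts substitute
$x=\pm\sqrt{1+\rho u}$, so that $|\D x|=\rho\,|\D u|/(2|x|)$. The new integrands, divided by $\rho$,
are uniformly bounded and supported in $\Omega$, which has finite area. For fixed $u$ we have
$x\to\pm1$, $\psi(x)\to\pm1$ and $k(x)\to0$. Therefore
\begin{equation}\label{Leta}
\lim_{\rho\to0}\frac2\rho\Lambda(t)=\Lambda_\eta(t):=
\iint_\Omega\Bigl[(t-F-\eta G)_+-(t-F+\eta G)_+\Bigr]\D u\,\D y\,.
\end{equation}
The integrand in \eqref{Leta} is at most $2\eta|G|\le C\eta$ in absolute value, and $\{F=t\}$ has
measure zero. So
\[
\lim_{\eta\to0}\frac1\eta\Lambda_\eta(t)=-2\iint_{F<t}G\ \D u\,\D y\,.
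\]
The right side alternates $M$ times on $(t_-,t_+)$. Choose first $\eta$ and then $\rho$ small enough
for all the estimates above. By Lemma 2.1(a), used twice, we can also arrange that $\Lambda$
alternates $M$ times. By Lemma 2.1(c), $\Lambda'$ then alternates $M-1$ times on a compact interval
$\cI\subset(t_-,t_+)$.

\smallskip
Finally, let $\psi$ be arbitrary. The quadratic
\[
q(x)=\tfrac14\psi(1)\,(1+x)^2-\tfrac14\psi(-1)\,(1-x)^2
\]
is everywhere positive, and $\psi/q$ takes the values $\pm1$ at $\pm1$. Construct $E$ for $\psi/q$, and
put $V(x,y)=E(x,q(x)y)$. The diffeomorphism $(x,y)\mapsto(x,q(x)y)$ pulls the disc family of $E$ back
to one for $V$, and pulls $(\psi/q)\,\D x\,\D y$ back to $\psi\,\D x\,\D y$. As $F$ has degree $12N+2$
in $u$ and 6 in $y$, $V$ has degree at most $2(12N+2)+12$ in $x$ and 6 in $y$; the other two terms of
\eqref{E} contribute less. \qed

\subsection{The quartic bound}

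It remains to put the pieces together.

\medskip\noindent\textbf{Theorem 3.2.} \textit{Let $\omega$ be a $C^1$ 1-form on $\bbR^2$, and suppose
$\D\omega=\varphi\,\D x\wedge\D y$ where $\varphi$ takes both signs.}

\smallskip\noindent\textbf{(a)} \textit{For every integer $r\ge8$ there is a polynomial $H$ of degree
at most $26r$, with a disc family on which $I(t)=\oint_{\partial D_t}\omega$ alternates
\begin{equation}\label{count}
\frac{(r^2-7)(r^2-8)}8-1
\end{equation}
times.}

\smallskip\noindent\textbf{(b)} \textit{For every $n\ge1300$ there is a polynomial $H$ of degree at
most $n$, with a period annulus on which $I(t)$ changes sign at least $n^4/(4\cdot10^6)$ times.}

\medskip\noindent\textit{Proof.} An orientation-preserving affine change of coordinates preserves the
degree of $H$, and multiplies $\varphi$ by a positive constant. So we may assume
$\varphi(1,1)>0>\varphi(-1,1)$. Apply Theorem 3.1 with $N=r^2$ and $\psi(x)=\varphi(x,x^{2r})$, and
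then Lemma 2.2 with $s=2r$. We obtain a polynomial $H$ with
\[
\deg H\le\Bigl\lfloor\frac{24r^2+16}{2r}\Bigr\rfloor+14r-1\le26r\,,
\]
and a disc family on which $\iint_{D_t}\varphi$ alternates $M-1$ times. By Green's theorem this is (a).

For (b) take $r=\lfloor n/26\rfloor$. Then $r\ge50$ and $r\ge\frac{51}{52}\cdot\frac n{26}$. The number
\eqref{count} equals $(r^4-15r^2+48)/8$, and this is at least
\[
\frac{0.994}8\,r^4\ge\frac{0.994\cdot0.925}{8\cdot26^4}\,n^4>\frac{n^4}{4\cdot10^6}\,.
\]
This proves (b). \qed\medskip

Note how little of $\omega$ was used. All we needed were two points at which $\varphi$ has opposite
signs, and this is why the constants don't depend on $\omega$.

\section{Applications of the theorem}

We now specialise Theorem 3.2, first to polynomial forms and then to vector fields.

\subsection{Quadratic perturbations}

When $\omega$ is polynomial, $I(t)$ is analytic on each period annulus, so every sign change gives an
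isolated zero. Applying Theorem 3.2(b) to the form \eqref{quad}, we obtain:

\medskip\noindent\textbf{Corollary 4.1.} \textit{For all $m\ge2$ and $n\ge1300$,}
\begin{equation}
Z(n,m)\ge\frac{n^4}{4\cdot10^6}\,.
\end{equation}

The range $m\ge2$ is the best possible. If $m\le1$ then $\varphi$ is constant, so $I(t)$ is a multiple
of the area of $D_t$, and $Z(n,m)=0$. In geometric terms, the centroid of the region bounded by an
expanding level oval of a polynomial of degree $n$ can cross a given line $cn^4$ times.

\subsection{Vector fields with prescribed divergence}

Write $X_H=(H_y,-H_x)$ for the Hamiltonian field of $H$. Let $v=(v_1,v_2)$ be a real analytic vector
field on $\bbR^2$. If $\mathrm{div}\,v$ doesn't take both signs, then no field $v+X_H$ has a limit
cycle. This is Bendixson's criterion, or conservation of area when $\mathrm{div}\,v\equiv0$. Theorem
3.2 gives a quantitative converse.

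\medskip\noindent\textbf{Corollary 4.2.} \textit{Let $v$ be a real analytic vector field on $\bbR^2$
whose divergence takes both signs. For every $n\ge1300$ there is a polynomial $H$ of degree at most
$n$ such that $v+X_H$ has at least $n^4/(4\cdot10^6)$ nested limit cycles.}

\medskip\noindent\textit{Proof.} Apply Theorem 3.2 to $\omega=v_1\,\D y-v_2\,\D x$, for which
$\varphi=\mathrm{div}\,v$, and call the resulting polynomial $H_0$. Take an analytic transversal to the
ovals $\partial D_t$, $t\in\cI$, parametrised by $t=H_0$. The Poincar\'e--Pontryagin theorem (see
Section 26A of \cite{IY}) says that for small $\varepsilon$ the return map of $X_{H_0}+\varepsilon v$
is analytic on $\cI$, and has the form
\[
t\mapsto t+\varepsilon I(t)+O(\varepsilon^2)
\]
uniformly there. So for small $\varepsilon>0$ its displacement has opposite signs at consecutive test
points of $I$. Between each such pair it has a zero, which is isolated by analyticity. The
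corresponding limit cycles all go once around the annulus, and so are nested. Now take
$H=H_0/\varepsilon$. \qed\medskip

For example, $v=(x^2/2,0)$ gives polynomial fields of degree less than $n$ whose divergence is exactly
$x$, and which have $cn^4$ nested limit cycles. Compare this to \cite{Lu}. As a bound for the Hilbert
number, Corollary 4.2 has the same exponent as Lundberg's, and his constant is better. What it adds is
that the field is a Hamiltonian one plus a term chosen beforehand, independently of $n$.

\subsection{Closing remarks}

We have not determined the order of growth of $Z(n,n)$, or of $Z(n,2)$. Corollary 4.1 and \cite{Poly}
place both between $cn^4$ and a fixed power of $n$, and we don't know whether 4 is the right exponent.
Nor have we tried to optimise the constant. Most of the degree in Corollary 3.1 is spent on removing
the critical points of $f$, and that was needed only to keep all the zeros on one period annulus.

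\end{document}
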